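\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\U}{\mathfrak{U}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\epsi}{\varepsilon}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\numberwithin{equation}{subsection}

\begin{document}
\title[Generalized Schur algebras: a direct proof]
{A direct proof of the presentation of generalized Schur algebras
in types $B$, $C$, $D$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Doty, Giaquinto, and Sullivan presented the generalized Schur algebra
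attached to a tensor power of the natural module, in types $B$, $C$,
$D$, by adding polynomial relations in the Cartan generators to Serre's
relations. We give a one-page proof of their theorem, using only
textbook facts about semisimple Lie algebras. It needs no weight
idempotents, no description of the zero part of the algebra, and no
decomposition of tensor space. The same argument identifies the algebra
with the classical Schur algebra in types $C$ and $D$.
\end{abstract}

\maketitle

\section*{Introduction}

The ground field is $\Q$. Any other field of characteristic zero would
serve, with the same proofs.

Let $\g$ be a split Lie algebra of type $B$, $C$, or $D$, with
enveloping algebra $\U$ and natural module $\E$, and let $\pi$ be the
set of dominant weights of $\E^{\otimes r}$. Doty, Giaquinto, and
Sullivan \cite{DGS1} found explicit polynomials in the Cartan generators
which generate the kernel of the map from $\U$ onto the generalized
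Schur algebra $S(\pi)$. This extended the type $A$ theorem of \cite{DG}.
They also showed that in types $C$ and $D$ the algebra $S(\pi)$ is the
image of $\U$ in $\End(\E^{\otimes r})$. We state these results in
Section \ref{sec:main} and reprove them in Section \ref{sec:pf}.

The original proof rests on a second presentation of $S(\pi)$, by weight
idempotents, due to Doty \cite{Doty}. One finds the zero locus of the
polynomials, determines the subalgebra generated by the Cartan elements,
constructs the idempotents in it, and checks each set of relations
against the other. The statement about $\E^{\otimes r}$ is taken from
Weyl's decomposition of tensor space \cite{Weyl}. Later, \cite{DGS2}
recovered the presentation from a general theorem, also proved through
the idempotents: the defining ideal of a generalized Schur algebra is
generated by the vanishing ideal of its set of weights. Donkin
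\cite[3.3]{Donkin6} proved in all characteristics that the defining
ideal is generated by its intersection with the zero part; see
\cite[\S1]{Marko} for an account. With either general theorem in hand,
one must still show that the given polynomials generate the vanishing
ideal, and treat $\E^{\otimes r}$ separately.

Our proof uses neither the idempotent presentation nor these general
theorems, and it has two steps. First, the relations make every root
vector nilpotent, so the algebra they define is finite-dimensional.
Second, if the relations hold at a dominant weight $\lambda$, then they
supply exactly the data needed to write down a highest weight tensor of
weight $\lambda$ and degree $r$. This one tensor gives both the
presentation and the identification with the classical Schur algebra.
Section \ref{sec:red}, which is not needed for the proof, discusses
which relations can be left out.

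The ingredients have precedents. The passage from nilpotent root vectors
to finite dimension, and from there to complete reducibility, is the one
used for the idempotent presentation in \cite[\S3]{Doty} and
\cite[\S2]{DGS2}. Highest weight tensors built from alternating tensors
and the invariant form go back to Weyl \cite{Weyl}. In type $B$ we add a
trivial summand to $\E$; this is a variant of the use of
$\E^{\otimes r}\oplus\E^{\otimes(r-1)}$ by Donkin and Tange \cite{DT}.
The contribution of this note is to apply these ideas directly to the
Cartan presentation, in such a way that the other steps of the earlier
proofs are no longer needed.

\section{Generalized Schur algebras}\label{sec:GSA}

Fix integers $r\ge1$ and $n\ge1$, with $n\ge2$ in type $D$.

\subsection{Basic notation}

The natural module $\E$ has basis $v_{\pm1},\dots,v_{\pm n}$, together
with a vector $v_0$ in type $B_n$. It carries a nondegenerate bilinear
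form, alternating in type $C_n$ and symmetric otherwise, for which
$v_i$ is orthogonal to $v_j$ unless $i+j=0$. Let $\g$ be the Lie algebra
of this form, and let $\U=\U(\g)$.

For $1\le i\le n$, let $H_i\in\g$ send $v_{\pm i}$ to $\pm v_{\pm i}$
and kill the other basis vectors. The $H_i$ are a basis of a Cartan
subalgebra $\h$. Let $\epsi_1,\dots,\epsi_n$ be the dual basis of
$\h^*$. The simple roots and coroots are
$$
\alpha_i=\epsi_i-\epsi_{i+1},\qquad h_i=H_i-H_{i+1}\qquad(i<n),
$$
together with
$$
\begin{aligned}
\alpha_n&=\epsi_n, & h_n&=2H_n &&\text{(type $B_n$)},\\
\alpha_n&=2\epsi_n, & h_n&=H_n &&\text{(type $C_n$)},\\
\alpha_n&=\epsi_{n-1}+\epsi_n,\quad & h_n&=H_{n-1}+H_n\quad
&&\text{(type $D_n$)}.
\end{aligned}
$$
Put $a_{ij}=\alpha_j(h_i)$. Choose root vectors $e_i\in\g_{\alpha_i}$
and $f_i\in\g_{-\alpha_i}$ with $[e_i,f_i]=h_i$.

\subsection{Weights}

For $\lambda\in\h^*$ write $\lambda_i=\lambda(H_i)$. The weight lattice
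$X$ is $\Z^n$ in type $C_n$; in the other two types it also contains the
vectors with all coordinates in $\frac12+\Z$. The set $X^+$ of dominant
weights consists of the $\lambda\in X$ with
$$
\lambda_1\ge\dots\ge\lambda_{n-1}\ge|\lambda_n|,
$$
where in addition $\lambda_n\ge0$ in types $B_n$ and $C_n$. For
$\lambda\in X^+$, let $L(\lambda)$ be the simple module of highest
weight $\lambda$.

Let $\pi$ be the set of dominant weights of $\E^{\otimes r}$. The
\emph{generalized Schur algebra} \cite{Donkin1} is $S(\pi)=\U/\II$,
where $\II$ consists of the elements that annihilate $L(\lambda)$ for
every $\lambda\in\pi$. (The set $\pi$ is saturated, but we shall not use
this.) The \emph{classical Schur algebra} $\mathsf S(r)$ is the image of
$\U$ in $\End(\E^{\otimes r})$.

\subsection{Standard facts}\label{facts}

The proof uses the following three results, which hold for split
semisimple Lie algebras over any field of characteristic zero.

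\medskip\noindent
(S) \emph{Serre's theorem} \cite[VIII, \S4]{Bourbaki}. The algebra $\U$
has generators $e_i,f_i,H_i$ $(1\le i\le n)$ and defining relations
\begin{gather}
[H_i,H_j]=0, \tag{U1}\\
[e_i,f_j]=\delta_{ij}h_i, \tag{U2}\\
[H_i,e_j]=\alpha_j(H_i)e_j,\qquad
[H_i,f_j]=-\alpha_j(H_i)f_j, \tag{U3}\\
\sum_{s=0}^{1-a_{ij}}(-1)^s\binom{1-a_{ij}}{s}
e_i^{1-a_{ij}-s}e_je_i^s=0\quad(i\ne j), \tag{U4}\\
\sum_{s=0}^{1-a_{ij}}(-1)^s\binom{1-a_{ij}}{s}
f_i^{1-a_{ij}-s}f_jf_i^s=0\quad(i\ne j). \tag{U5}
\end{gather}
Here $h_i$ stands for the linear combination of the $H_j$ given above.
This is the usual statement, written in the basis $\{H_i\}$ of $\h$
rather than the basis $\{h_i\}$.

\medskip\noindent
(P) \emph{The spanning half of the Poincar\'e--Birkhoff--Witt theorem}
\cite[I, \S2]{Bourbaki}. If $x_1,\dots,x_N$ is a basis of $\g$, then the
monomials $x_1^{k_1}\cdots x_N^{k_N}$ span $\U$.

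\medskip\noindent
(W) \emph{Complete reducibility and highest weights}
\cite[I, \S6; VIII, \S\S6--7]{Bourbaki}. A finite-dimensional
$\g$-module has its weights in $X$, and is a direct sum of modules
$L(\lambda)$ with $\lambda\in X^+$. In such a module, a nonzero vector
of weight $\lambda$ killed by all the $e_i$ generates a copy of
$L(\lambda)$.

\section{Main results}\label{sec:main}

Define two polynomials, each without repeated roots, by
$$
P_1(T)=\prod_{k=0}^{2r}(T-r+k),\qquad
P_2(T)=\prod_{k=0}^{r}(T-r+2k).
$$
The letter $J$ will denote any of the $2^n$ elements
$\pm H_1\pm\dots\pm H_n$. Relations (U1)--(U5) are the first five
relations in each of the three main theorems of \cite{DGS1}. For the
other two we keep the labels used there.

\subsection{Type $B$}

\begin{thm}[\cite{DGS1}]\label{tB}
In type $B_n$, the algebra $S(\pi)$ is presented, as an associative
algebra with $1$, by the generators $e_i,f_i,H_i$ $(1\le i\le n)$, the
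relations {\rm(U1)--(U5)}, and the relations
\begin{gather}
P_1(H_i)=0\quad\text{for all } i, \tag{B6}\\
P_1(J)=0\quad\text{for all } J. \tag{B7}
\end{gather}
\end{thm}

The proof also identifies $S(\pi)$ with the image of $\U$ in
$\End((\E\oplus\Q)^{\otimes r})$, where $\Q$ is the trivial module.

\subsection{Types $C$ and $D$}

\begin{thm}[\cite{DGS1}]\label{tCD}
In types $C_n$ and $D_n$, the algebra $S(\pi)$ coincides with
$\mathsf S(r)$. It is presented, as an associative algebra with $1$, by
the generators $e_i,f_i,H_i$ $(1\le i\le n)$, the relations
{\rm(U1)--(U5)}, and the relations
\begin{gather}
P_1(H_i)=0\quad\text{for all } i, \tag{C6, D6}\\
P_2(J)=0\quad\text{for all } J. \tag{C7, D7}
\end{gather}
\end{thm}

\section{Proof of the main theorems}\label{sec:pf}

We treat the three types together. Put
$$
d=1,\ \ \V=\E\oplus\Q\quad\text{(type $B$)};\qquad
d=2,\ \ \V=\E\quad\text{(types $C$, $D$)}.
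$$
By (S), the algebra defined by the generators and relations of either
theorem is $\Phi=\U/I$, where $I$ is the two-sided ideal generated by
all $P_1(H_i)$ and all $P_d(J)$.

\subsection{The algebra $\Phi$}

\begin{prop}\label{finite}
The algebra $\Phi$ is finite-dimensional.
\end{prop}

\begin{proof}
Let $x$ be a root vector for a root $\alpha$, and choose $i$ so that the
integer $\alpha(H_i)$ is nonzero. Since $P_1(H_i)=0$ in $\Phi$, left
multiplication by $H_i$ is diagonalizable on $\Phi$, with eigenvalues in
$[-r,r]$. Left multiplication by $x$ shifts these eigenvalues by
$\alpha(H_i)$, so $x^{2r+1}=0$ in $\Phi$. Thus $\g$ has a basis, made up
of the $H_i$ and root vectors, each member of which satisfies a monic
polynomial of degree $2r+1$ in $\Phi$. By (P), the ordered monomials in
this basis with all exponents at most $2r$ span $\Phi$.
\end{proof}

\subsection{The module $\V^{\otimes r}$}

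The modules $\V$ and $\E$ have the same set of weights, because $0$ is
already a weight of $\E$ in type $B$. Hence $\pi$ is the set of dominant
weights of $\V^{\otimes r}$.

Fix a nonzero $z\in\V^{\otimes d}$ killed by $\g$. In type $B$ take
$z=1\in\Q$. In types $C$ and $D$ take the tensor corresponding to the
identity under $\E\otimes\E\cong\E\otimes\E^*\cong\End(\E)$.

\begin{prop}\label{tensor}
{\rm(a)} The ideal $I$ annihilates $\V^{\otimes r}$.

{\rm(b)} If $\lambda\in X^+$ is a weight of some $\Phi$-module, then
$\V^{\otimes r}$ has a submodule isomorphic to $L(\lambda)$.
\end{prop}

\begin{proof}
(a) Each $H_i$ and each $J$ acts diagonally on $\V$ with eigenvalues in
$\{0,\pm1\}$, and $0$ is not an eigenvalue of $J$ when $d=2$. On
$\V^{\otimes r}$ they act diagonally by sums of $r$ such eigenvalues. A
sum of $r$ elements of $\{0,\pm1\}$ is a root of $P_1$, and a sum of $r$
elements of $\{\pm1\}$ is a root of $P_2$.

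(b) Let $\sigma=-1$ if $\lambda_n<0$, which can happen only in type $D$,
and let $\sigma=1$ otherwise. Take $J=H_1+\dots+H_{n-1}+\sigma H_n$, so
that $\lambda(J)=\sum_j|\lambda_j|$. Applying the relations
$P_1(H_j)=0$ and $P_d(J)=0$ to a nonzero vector of weight $\lambda$, we
find that the $\lambda_j$ are integers and that
\begin{equation}\label{degree}
|\lambda_1|+\dots+|\lambda_n|+dm=r
\quad\text{for some integer } m\ge0.
\end{equation}

Put $u_j=v_j$ for $1\le j<n$, and put $u_n=v_{\sigma n}$ and $u_0=0$.
Then $e_iu_j\in\Q u_{j-1}$ for all $1\le i,j\le n$. Indeed,
$\epsi_j+\alpha_i$ is a weight of $\E$ only when $i=j-1$, and it is then
$\epsi_{j-1}$; in type $D$, $-\epsi_n+\alpha_i$ is a weight of $\E$ only
when $i=n$, and it is then $\epsi_{n-1}$. It follows that every $e_i$
kills the nonzero alternating tensors
$$
w_k=u_1\wedge\dots\wedge u_k
=\sum_{\tau\in\mathfrak S_k}\sgn(\tau)\,
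u_{\tau(1)}\otimes\dots\otimes u_{\tau(k)}\qquad(1\le k\le n).
$$
Let $c_k=|\lambda_k|-|\lambda_{k+1}|\ge0$, with $\lambda_{n+1}=0$, and
form
$$
w=w_1^{\otimes c_1}\otimes\dots\otimes w_n^{\otimes c_n}
\otimes z^{\otimes m}.
$$
This tensor is nonzero and is killed by every $e_i$. Exactly
$c_j+\dots+c_n=|\lambda_j|$ of its factors $w_k$ involve $u_j$. So $w$
has weight $\lambda$, and it lies in $\V^{\otimes r}$ by \eqref{degree}.
By (W), it generates a copy of $L(\lambda)$.
\end{proof}

\subsection{Conclusion of the proof}\label{end}

Let $A$ be the annihilator of $\V^{\otimes r}$ in $\U$. We show that
$$
I\subseteq A\subseteq\II\subseteq I.
$$

The first inclusion is Proposition \ref{tensor}(a).

For the second, let $\lambda\in\pi$. It is a weight of the $\Phi$-module
$\V^{\otimes r}$, so $L(\lambda)$ embeds in $\V^{\otimes r}$ by
Proposition \ref{tensor}(b). Hence $A$ annihilates $L(\lambda)$.

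For the third, Proposition \ref{finite} and (W) show that the left
module $\Phi$ is a direct sum of modules $L(\lambda)$. By Proposition
\ref{tensor}(b), each $\lambda$ that occurs is a weight of
$\V^{\otimes r}$, and so belongs to $\pi$. Hence $\II$ annihilates
$\Phi=\U/I$, which means that $\II\subseteq I$.

Thus $\Phi=S(\pi)=\U/A$. In types $C$ and $D$ we have $\V=\E$, so
$\U/A=\mathsf S(r)$. This proves Theorems \ref{tB} and \ref{tCD}.
\qed

\begin{rmk}
In type $B$ one cannot in general replace $\V$ by $\E$. For $r=1$, the
weight $0$ lies in $\pi$, but $\E$ has no trivial submodule.
\hfill$\diamond$
\end{rmk}

\section{Redundant relations}\label{sec:red}

\subsection{The sixth relation}

It is noted in \cite{DGS1} that (C6) and (D6) can be omitted, whereas
(B6) is needed. We prove this too, with the exact condition in type $B$.

\begin{prop}
The sixth relation follows from the other six, except in type $B_n$ with
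$n$ even and $n\le2r$. In that case it does not follow from them.
\end{prop}

\begin{proof}
Let $\Psi$ be the quotient of $\U$ by the relations $P_d(J)=0$ alone.
The elements $J$ commute, act diagonalizably on $\Psi$ by left
multiplication, and span $\h$. So $\Psi$ is the sum of its weight
spaces, and for each weight $\mu$ all the numbers $\mu(J)$ are roots of
$P_d$. Comparing two elements $J$ that differ only in the sign of $H_i$
gives $2\mu_i\in d\Z$. Also $\sum_i|\mu_i|$ is one of the numbers
$\mu(J)$, so it is an integer not exceeding $r$. Therefore the sixth
relation holds in $\Psi$ as soon as all weights of $\Psi$ lie in $\Z^n$.
This settles the case $d=2$.

In type $B_n$, each $H_i$ acts diagonalizably on $\Psi$ with finitely
many eigenvalues, all in $[-r,r]$. As in Proposition \ref{finite},
$\Psi$ is then finite-dimensional, so its weights lie in $X$. A weight
$\mu\notin\Z^n$ has all its coordinates in $\frac12+\Z$. Since
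$\sum_i|\mu_i|$ is an integer not exceeding $r$, such a weight can exist
only if $n$ is even and $n\le2r$. Conversely, for such $n$ the spin
module, whose weights are $(\pm\frac12,\dots,\pm\frac12)$, satisfies
(B7) but not (B6).
\end{proof}

\subsection{The seventh relation}

\begin{prop}
If the sixth relation is kept, it is enough to impose the seventh for
$J=H_1+\dots+H_n$ in types $B_n$ and $C_n$, and for the two elements
$J=H_1+\dots+H_{n-1}\pm H_n$ in type $D_n$.
\end{prop}

\begin{proof}
The proofs of Propositions \ref{finite} and \ref{tensor}(b) use no other
$J$, and Proposition \ref{tensor}(a) remains true for a smaller ideal.
So the argument of \ref{end} applies to the ideal generated by the
shorter list.
\end{proof}

\end{document}
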